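\documentclass[11pt,a4paper,oneside,reqno,notitlepage]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ch{\operatorname{char}}
\def\eps{\varepsilon}

\begin{document}
\title[The threshold for free subalgebras]{The threshold for free subalgebras in Lie algebras close to nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$, and let $L_{m,n}$ be the Lie algebra on $m$ generators
defined by the vanishing of all commutators of length at most $n$ in
which a generator is repeated. Belov and Mikhailov proved that
$L_{n+2,n}$ has a free subalgebra of rank two. We find, over every
field, all pairs $(m,n)$ with this property: it holds if and only if
$m>n$, or $m=n$ and the characteristic is $2$, or $m=n=3$ and the
characteristic is $3$. In the remaining characteristics $L_{n,n}$ has
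linear growth for $n\neq 4$ and quadratic growth for $n=4$. The group
given by the analogous relations has a free subgroup of rank two if
and only if $m\geq n$.

The main tool is a comparison of $L_{n,n}$ with a family of loop
algebras of type $A$, one for each cycle through the $n$ generators.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Phi$ be a field. For $m\geq 2$ and $n\geq 3$, denote by
$L_{m,n}$ the Lie $\Phi$-algebra generated by $x_1,\dots,x_m$ subject
to these relations: a commutator of length at most $n$ in the
generators, with any arrangement of brackets, is zero whenever some
generator occurs in it more than once. (For $n\leq 2$ there would be
no relations.) By a {\it free subalgebra} or a {\it free subgroup} we
always mean one of rank two.

Answering a question of Gromov connected with \cite{G}, Belov and
Mikhailov \cite{BM} proved that $L_{n+2,n}$ contains a free
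subalgebra. They also remarked, without giving the proof, that $n+1$
generators suffice. On the other hand, $L_{m,n}$ is nilpotent for
$m<n$, since every commutator of length $m+1$ has a repetition. So the
critical case is $m=n$. We settle it over all fields and obtain the
complete answer.

\begin{theorem}\label{lie}
The algebra $L_{m,n}$ contains a free subalgebra if and only if one of
the following holds:

a) $m>n$;

b) $m=n$ and $\ch\Phi=2$;

c) $m=n=3$ and $\ch\Phi=3$.
\end{theorem}

The method of \cite{BM} passes through the monomial algebra in which
the words of length at most $n$ with a repeated letter are zero. For
$m=n$ this algebra has linear growth, so it provides no free
subalgebra. Nor does it bound $L_{n,n}$ from above, because it sees
only a quotient of $L_{n,n}$. Most of this paper is devoted to an upper
bound for $L_{n,n}$ itself.

Write $L=L_{n,n}$, and let $L_d$ be the span of the commutators of
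length $d$. We say that $L$ has {\it linear} (respectively, {\it
quadratic}) {\it growth} if $\dim(L_1+\dots+L_d)$ lies between two
positive multiples of $d$ (respectively, of $d^2$).

\begin{theorem}\label{growth}
Suppose that $\ch\Phi\neq 2$, and that $\ch\Phi\neq 3$ if $n=3$.

a) If $n\neq 4$, then $\dim L_d\leq n!/2$ for all $d>2n$, with equality
whenever $n$ does not divide $d$. Thus $L_{n,n}$ has linear growth.

b) The algebra $L_{4,4}$ has quadratic growth.
\end{theorem}

The number $n!/2$ arises as follows. Each of the $(n-1)!/2$ unoriented
cycles through $1,\dots,n$ gives a map of $L$ onto the positive part
of the loop algebra of $\mathfrak{sl}_n$, which has dimension $n$ in
the lengths not divisible by $n$. For $n\geq 5$ we show that in such
lengths beyond $2n$ these maps are independent and detect every
element of $L$. For $n=4$ there is a further quotient, of type $D_4$,
which depends on two parameters.

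\medskip
\noindent{\bf Remark.} The relations of $L_{3,3}$ are the Serre
relations of type $A_2^{(1)}$, so the case $n=3$, $\ch\Phi=0$ of
Theorem \ref{growth} follows from the Gabber--Kac theorem \cite{GK}.
Our calculations are in the spirit of the theory of sandwich and
extremal elements \cite{K}. In that theory, type $D_4$ arises from
four generators in the work of Cohen, Steinbach, Ushirobira and Wales
\cite{CSUW}, and a comparison with affine root systems, one degree at
a time, is used by Draisma and in 't panhuis \cite{DP}. The algebras
in those two papers are finite-dimensional, and we do not use their
results.
\medskip

For groups the threshold is different. Let $G_{m,n}$ be the group
generated by $y_1,\dots,y_m$ subject to the triviality of all
left-normalized commutators of length at most $n$ in the generators
which have a repeated entry. It is shown in \cite{BM} that $G_{n+2,n}$
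contains a free subgroup.

\begin{theorem}\label{group}
The group $G_{m,n}$ contains a free subgroup if and only if $m\geq n$.
\end{theorem}

\section{Free subalgebras}
In a Lie algebra we write $uv$ for $[u,v]$, and products without
brackets are left-normalized: $uvw=[[u,v],w]$ and $ux^2=[[u,x],x]$.
Every commutator is a linear combination of left-normalized ones in
the same letters, all beginning with any one prescribed letter of the
commutator. Matrix units are denoted by $e_{ij}$.

Preimages of free generators generate a free subalgebra. It is
therefore enough to find free subalgebras in homomorphic images of
$L_{m,n}$.

\subsection{Matrices}
We use the standard cyclic system of matrix units; compare \cite{EJ}
for groups.

\begin{prop}\label{more}
If $m>n$, then $L_{m,n}$ contains a free subalgebra.
\end{prop}

\begin{proof}
In the $n\times n$ matrices over the free associative algebra
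$\Phi\langle a,b\rangle$ put
$$
x_i\mapsto e_{i,i+1}\ (i<n),\qquad x_n\mapsto ae_{n1},\qquad
x_{n+1}\mapsto be_{n1},
$$
and send the other generators to zero. A nonzero associative product
of these matrices follows the oriented $n$-cycle, so it has no
repeated factor if its length is at most $n$. Hence the relations
hold. The image contains $e_{1n}$, and therefore $a(e_{11}-e_{nn})$
and $b(e_{11}-e_{nn})$. These diagonal matrices generate a free Lie
algebra, because their $(1,1)$-entries do.
\end{proof}

\subsection{Truncated polynomials}
Let $\mathfrak F$ be the free Lie algebra on $a,b$. If $\mathcal D$ is
a Lie algebra of derivations of a commutative algebra $O$, we can form
the semidirect product $(\mathfrak F\otimes O)\rtimes\mathcal D$.
Products of this shape are familiar from Block's work \cite{Bl}.

\begin{prop}\label{small}
If $\ch\Phi=2$, or if $n=3=\ch\Phi$, then $L_{n,n}$ contains a free
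subalgebra.
\end{prop}

\begin{proof}
Let $\ch\Phi=2$. The partial derivatives $\partial_i$ are commuting
derivations of $O=\Phi[\xi_3,\dots,\xi_n]/(\xi_3^2,\dots,\xi_n^2)$. Put
$\omega=\xi_3\cdots\xi_n$ and
$$
x_1\mapsto a\otimes\omega,\qquad x_2\mapsto b\otimes\omega,\qquad
x_i\mapsto\partial_i\quad(i\geq 3).
$$
Consider a commutator of length at most $n$ with a repetition. It
omits some letter $x_l$. Let $t$ be the total number of occurrences of
$x_1$ and $x_2$ in it. If $t=0$, its image is zero. If $t=1$, its
image is again zero, since some $\partial_i$ is applied twice to
$\omega$. Let $t\geq 2$. If $l\leq 2$, the image vanishes because
$a\otimes O$ and $b\otimes O$ are abelian. If $l\geq 3$, it lies in
$\mathfrak F\otimes\xi_l^2O=0$. So the relations hold. Applying
$\partial_3,\dots,\partial_n$, we find the free generators $a\otimes1$,
$b\otimes1$ in the image.

Let $n=3=\ch\Phi$. Take $O=\Phi[\xi]/(\xi^3)$ and
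$$
x_1\mapsto a\otimes\xi,\qquad x_2\mapsto b\otimes\xi,\qquad
x_3\mapsto d/d\xi .
$$
The images of $x_1x_2^2$ and $x_2x_1^2$ vanish since $\xi^3=0$. Those
of $x_3x_1^2$ and $x_3x_2^2$ vanish since $[a,a]=[b,b]=0$, and those of
$x_1x_3^2$ and $x_2x_3^2$ since $\xi''=0$. Again the image contains
$a\otimes1$ and $b\otimes1$.
\end{proof}

\noindent{\it Deduction of Theorem \ref{lie} from Theorem
\ref{growth}.} Cases a)--c) are covered by Propositions \ref{more} and
\ref{small}. In all other cases $L_{m,n}$ is nilpotent or has
polynomial growth. The growth of each finitely generated subalgebra is
then polynomially bounded, whereas a free Lie algebra of rank two
grows exponentially.\ $\Box$

\section{Cycles and pure elements}
In this section and the next two, $L=L_{n,n}$ and $\ch\Phi\neq2$.
Permutations of the generators are automorphisms of $L$, so we may
renumber the generators when convenient. Besides the Leibniz rule
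$[p,q]x=[px,q]+[p,qx]$, we often use the identity
\begin{equation}\label{sw}
2\,uxwx=ux^2w+uwx^2\qquad\text{if } wx^2=0,
\end{equation}
which is the expansion of $[u,wx^2]=0$.

\begin{lemma}\label{omit}
A commutator of any length which repeats one generator and omits
another is zero in $L$.
\end{lemma}

\begin{proof}
We may assume that it is left-normalized. It involves at most $n-1$
different letters, so it has an initial segment of length at most $n$
with a repetition.
\end{proof}

Thus any $n-1$ generators satisfy the Lie analogue of the relations of
Milnor's reduced free group \cite{M}.

\subsection{Degrees}
The algebra $L$ is $\mathbb Z^n$-graded, with $x_i$ of {\it degree}
$\eps_i$. We write $L_\alpha$ for the component of degree $\alpha$,
and call the sum $|\alpha|$ of the coordinates the {\it length}. Put
$\eps_S=\sum_{i\in S}\eps_i$ and $\delta=\eps_1+\dots+\eps_n$, and let
$[s,t]=\{s,s+1,\dots,t\}$ for integers $s\le t$. A degree is {\it
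balanced} if its coordinates differ by at most one, that is, if it
equals $k\delta+\eps_S$ for a proper subset $S$ of $[1,n]$. The
defining relations say that the unbalanced components of length at
most $n$ vanish.

Since $L_\alpha=\sum_jL_{\alpha-\eps_j}x_j$ for $|\alpha|>1$, we have
the following.

\begin{lemma}\label{span}
Let $|\alpha|=d>1$, and suppose that the unbalanced components of
length $d-1$ vanish. If $\alpha=k\delta+\eps_S$ with $S\neq\emptyset$,
then $L_\alpha=\sum_{j\in S}L_{\alpha-\eps_j}x_j$. If $\alpha$ is
unbalanced, then $L_\alpha$ is spanned by products $ux_j$, where $u$
has a balanced degree $k\delta+\eps_S$ and $j\in S$.
\end{lemma}

\subsection{Cycles}
A {\it cycle} is an arrangement $c=(i_1,\dots,i_n)$ of $1,\dots,n$,
taken up to rotation and reversal. An {\it arc} of $c$ is a nonempty
proper set of cyclically consecutive entries. As in Proposition
\ref{more}, there is a homomorphism
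$$
\varphi_c:L\to\mathfrak{sl}_n(\Phi),\qquad x_{i_s}\mapsto e_{s,s+1}
\quad(\text{indices modulo } n).
$$
Writing the same cycle in another way changes $\varphi_c$ on each
$L_\alpha$ only by a sign, a conjugation and possibly a transposition.
A nonzero product of the matrices $e_{s,s+1}$ follows the cycle. Hence
$\varphi_c(L_\alpha)=0$ unless $\alpha=k\delta+\eps_S$, where $S$ is
empty or an arc. For the arc $S=\{i_s,\dots,i_t\}$, the image lies in
$\Phi e_{s,t+1}$. Let $\varphi=(\varphi_c)_c$, where $c$ runs over all
cycles.

Call a homogeneous element $u$ {\it $c$-pure} if $\varphi_{c'}(u)=0$
for every $c'\neq c$. The product of a $c$-pure element and any
homogeneous element is $c$-pure. A {\it root element} of $c$ is a
$c$-pure element $u$ with $\varphi_c(u)\neq0$ whose degree is
$k\delta+\eps_S$, where $k\geq1$ and $S$ is an arc of $c$.

If a word $w$ is an ordering of $x_2,\dots,x_n$, let $Y(w)$ be the
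left-normalized commutator on the word $x_1wx_1$. Denote by $\bar w$
the reverse of a word $w$.

\begin{lemma}\label{first}
For every factorization $w=w'w''$,
\begin{equation}\label{cut}
Y(w)=(-1)^{|w''|}\,[x_1w',\,x_1\overline{w''}\,].
\end{equation}
In particular, $Y(w)=(-1)^nY(\bar w)$. The element $Y(w)$ is a root
element of the cycle read off from $x_1w$, and $\varphi$ is injective
on $L_{\delta+\eps_1}$.
\end{lemma}

\begin{proof}
If $w=ax_lb$, then $[x_1a,x_1\bar b]=0$ by Lemma \ref{omit}.
Multiplying by $x_l$ gives
$[x_1ax_l,x_1\bar b]=-[x_1a,x_1\bar bx_l]$, and (\ref{cut}) follows.

Let $w=x_2\cdots x_n$ and $\varphi_c(Y(w))\neq0$. By (\ref{cut}), the
sets $\{1,n\}$ and $[1,s]$, $s<n$, are arcs of $c$. Hence
$c=(1,\dots,n)$. For this cycle,
$\varphi_c(Y(w))=[e_{11}-e_{nn},e_{12}]=e_{12}$.

Finally, $L_{\delta+\eps_1}$ is spanned by left-normalized commutators
beginning with $x_1$. By Lemma \ref{omit}, the nonzero ones also end
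with $x_1$. So this component is spanned by one root element for each
cycle, and their images under $\varphi$ are independent.
\end{proof}

Multiplying $Y(x_2\cdots x_n)$ by $x_2,x_3,\dots$ around the cycle,
and renumbering, we obtain root elements of any cycle $c$ in all
degrees $k\delta+\eps_S$ with $k\geq1$ and $S$ an arc of $c$. This
gives the next lemma.

\begin{lemma}\label{count}
Let $k\geq 1$ and let $S$ be a nonempty proper subset of $[1,n]$. Then
$\dim\varphi(L_{k\delta+\eps_S})$ is the number of cycles having $S$ as
an arc. In particular, $\varphi$ is injective on $L_{k\delta+\eps_S}$
if this space is spanned by one element for each such cycle.
\end{lemma}

\section{Linear growth}
The aim of this section is Theorem \ref{growth}a). The case $n=3$ is
treated separately, in Proposition \ref{three}.

\medskip
\noindent{\bf Main Lemma.}\ {\it Let $n\geq4$ and $|\alpha|>n$. If
$n=4$, assume also that $|\alpha|\leq8$. Then $\varphi$ is injective on
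$L_\alpha$, except possibly when $\alpha$ is a multiple of $\delta$ or
one of the degrees $2\delta-\eps_i$. In particular, $L_\alpha=0$ if
$\alpha$ is unbalanced.}
\medskip

\noindent{\it Deduction of Theorem \ref{growth}a) for $n\geq5$.} Let
$d>2n$. If $n$ does not divide $d$, then each of the $(n-1)!/2$ cycles
has exactly $n$ arcs whose size is congruent to $d$ modulo $n$. The
Main Lemma and Lemma \ref{count} give $\dim L_d=n!/2$. If $d=kn$, then
$L_d=L_{k\delta}=\sum_iL_{k\delta-\eps_i}x_i$, so
$\dim L_d\leq\dim L_{d-1}=n!/2$.\ $\Box$

\subsection{Proof of the Main Lemma}
We use induction on $d=|\alpha|$. The case $d=n+1$ is given by Lemmas
\ref{omit} and \ref{first}, so let $d\geq n+2$.

Call a degree $k\delta+\eps_S$ {\it ordinary} if $k\geq1$ and
$1\leq|S|\leq n-2$. Write $u\sim v$ if $u$ is a nonzero scalar multiple
of $v$. By induction, the following facts hold in lengths less than
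$d$.
\begin{itemize}
\item Elements of unbalanced degree are zero.
\item A component of ordinary degree is spanned by root elements. In
it, two root elements of the same cycle are proportional, and a
$c$-pure element killed by $\varphi_c$ is zero.
\end{itemize}
When working with one cycle we take it to be $c=(1,\dots,n)$. The
words ``pure'' and ``root element'' then refer to this cycle.

\medskip
\noindent{\bf Step 1.} {\it Let $u$ be a root element of length $d-1$
and of ordinary degree $k\delta+\eps_{[1,r]}$. Then $ux_j=0$ for
$j\neq r+1,n$.}

Let $y=x_1$ if $k=1$, and let $y$ be a root element of degree
$(k-1)\delta+\eps_1$ if $k>1$. For $r<s<n$ put
$$
p_s=yx_2\cdots x_s,\qquad q_s=x_1x_nx_{n-1}\cdots x_{s+1}\,x_2\cdots x_r .
$$
The element $[p_s,q_s]$ is pure. This is clear for $k>1$. For $k=1$ it
equals $\pm Y(x_2\cdots x_n)x_2\cdots x_r$, by (\ref{cut}) and because
$p_sx_l=0$ for $l\leq r$. Its image under $\varphi_c$ is
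$\pm[e_{1,s+1},e_{s+1,r+1}]\neq0$. Hence $u\sim[p_s,q_s]$.

If $j\leq r$, then $p_sx_j$ and $q_sx_j$ are unbalanced, so $ux_j=0$.
If $r+2\leq j\leq n-1$, then $[p_{j-1},q_j]$, $p_{j-1}x_j^2=p_jx_j$ and
$q_jx_j^2$ are unbalanced and vanish. Therefore
$$
0=[p_{j-1},q_j]x_j^2=2[p_j,q_jx_j]=2[p_j,q_j]x_j ,
$$
and again $ux_j=0$.

\medskip
\noindent{\bf Step 2.} {\it The lemma holds for
$\alpha=k\delta+\eps_S$ with $2\leq|S|\leq n-2$.}

By Lemma \ref{span} and Step 1, $L_\alpha$ is spanned by two root
elements for each cycle having $S$ as an arc. For our cycle and
$S=[1,r]$, they are $u'x_1$ and $u''x_r$, where $u'$ and $u''$ are root
elements of degrees $\alpha-\eps_1$ and $\alpha-\eps_r$. By Lemma
\ref{count}, it suffices to show that they are proportional. Put
$$
p=yx_rx_{r-1}\cdots x_2,\qquad
q=x_{r-1}\cdots x_1\,x_nx_{n-1}\cdots x_{r+2},\qquad g=[px_1,qx_r],
$$
where now $y=x_{r+1}$ if $k=1$, and $y$ is a root element of degree
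$(k-1)\delta+\eps_{r+1}$ if $k>1$. Then $g\in L_\alpha$ and
$\varphi_c(g)=\pm[e_{1,r+2},e_{r+2,r+1}]\neq0$.

The element $g$ is pure. Only the case $k=1$ needs an argument. If
$\varphi_{c'}(g)\neq0$, then the following sets are arcs of $c'$:
$$
[1,r],\qquad [i,r+1]\ \ (1\leq i\leq r),\qquad
[1,r-1]\cup[i,n]\ \ (r+2\leq i\leq n).
$$
The sets of the first two kinds force $r+1,r,\dots,1$ to be consecutive
in this order. Those of the third kind force $n,n-1,\dots,r+2$ to
follow. So $c'=c$.

Since $qx_rx_1$ and $px_1x_r$ are unbalanced,
$$
g=[p,qx_r]x_1=[px_1,q]x_r .
$$
By Step 1, the space $L_{\alpha-\eps_1}x_1$ is spanned by root elements
of distinct cycles. It contains the root element $g$, so $g\sim u'x_1$.
In the same way $g\sim u''x_r$.

\medskip
We introduce notation for the remaining steps. Let $k\geq2$ and
$kn-2<d$. With indices modulo $n$, choose root elements $v_i$ of
degree $k\delta-\eps_{i-1}-\eps_i-\eps_{i+1}$ and put
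$$
f_i^+=v_ix_{i+1}x_{i-1},\qquad f_i^-=v_ix_{i-1}x_{i+1}.
$$
By Lemma \ref{span}, the elements $f_i^\pm$ and their analogues for the
other cycles span $L_{k\delta-\eps_i}$. The reflection $i\mapsto n-i$
of $c$ interchanges $f_n^+$ and $f_n^-$ up to scalars.

Let $y$ be a root element of degree $(k-1)\delta+\eps_1$. Put
$w_{n-1}=x_{n-1}$ and $w_s=[x_s,w_{s+1}]$ for $2\leq s\leq n-2$. For
these $s$, the element $yx_2\cdots x_{s-1}w_{s+1}$ is pure, has the
ordinary degree $k\delta-\eps_s-\eps_n$, and is killed by $\varphi_c$.
So it is zero. Consequently
\begin{equation}\label{f}
yw_3=0,\qquad f_n^+\sim yx_2\cdots x_{n-1}=yx_2w_3=yw_2 .
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it The unbalanced components of length $d$
vanish.}

By Lemma \ref{span} and Step 1, we need only show that $f_n^+x_j=0$ for
$j\neq n$, where $d=kn$. If $3\leq j\leq n-1$, then $yx_j=0$ by
induction and $w_2x_j=0$ by Lemma \ref{omit}. So $f_n^+x_j=0$ by
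(\ref{f}). By reflection, $f_n^-x_1=0$. The cases $j=2$ and $j=1$ now
follow from (\ref{sw}):
\begin{align*}
2yx_2w_3x_2&=yx_2^2w_3+yw_3x_2^2=0,\\
2f_n^+x_1=2v_nx_1x_{n-1}x_1&=v_nx_1^2x_{n-1}+f_n^-x_1=0 .
\end{align*}
Here $yx_2^2$ and $v_nx_1^2$ vanish because they are unbalanced.

\medskip
In the last two steps $d>2n$, so $n\geq5$. Put $z=[x_1,x_{n-1}]$. Then
$f_n^+-f_n^-=v_nz$.

\medskip
\noindent{\bf Step 4.} {\it The lemma holds for
$\alpha=k\delta+\eps_n$, $k\geq2$.}

The space $L_\alpha$ is spanned by the elements $f_i^\pm x_ix_n$ and
their analogues for the other cycles. We show that those belonging to
$c$ span a line. First,
\begin{equation}\label{far}
f_n^\pm x_nx_j=0\qquad(2\leq j\leq n-2).
\end{equation}
Indeed, $f_n^+x_nx_j=f_n^+[x_n,x_j]\sim yw_2[x_n,x_j]$. We have
$w_2[x_n,x_j]=0$ by Lemma \ref{omit}. The pure element $y[x_n,x_j]$ is
killed by $\varphi_c$, and its degree is ordinary because $n\geq5$. So
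it is zero too. This proves (\ref{far}) for $f_n^+$, and reflection
gives it for $f_n^-$. Next,
\begin{equation}\label{near}
f_n^+x_nx_j=f_n^-x_nx_j\qquad(j=1,\ n-1,\ n).
\end{equation}
To see this, note that $v_nx_n$ is pure, of ordinary degree and killed
by $\varphi_c$, so $v_nx_n=0$. Then $v_nzx_n^2=0$ by (\ref{sw}), which
is the case $j=n$. Since $z$ commutes with $[x_n,x_1]$,
$$
v_nzx_nx_1=v_nz[x_n,x_1]=v_n[x_n,x_1]z=-v_nx_1x_nz
\sim f_{n-1}^-z=-f_{n-1}^-x_{n-1}x_1 .
$$
The last element is zero by a rotation of (\ref{far}). This is the case
$j=1$, and $j=n-1$ follows by reflection. Finally, $v_nx_1x_n^2$ is
unbalanced, so (\ref{sw}) and reflection give
\begin{equation}\label{link}
f_n^+x_n^2=2v_nx_1x_nx_{n-1}x_n\sim f_{n-1}^-x_{n-1}x_n,\qquad
f_n^-x_n^2\sim f_1^+x_1x_n .
\end{equation}
By the rotations of (\ref{far}), $f_i^\pm x_ix_n=0$ unless
$i\in\{n-1,n,1\}$. The six remaining elements are proportional, by
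(\ref{link}) and the rotations of (\ref{near}). Lemma \ref{count} now
applies.

\medskip
\noindent{\bf Step 5.} {\it The lemma holds for
$\alpha=k\delta-\eps_n$, $k\geq3$.}

By Lemma \ref{count}, it suffices to prove that $f_n^+=f_n^-$, that is,
$v_nz=0$. Since $k\geq3$, there is a root element $p$ of degree
$(k-1)\delta-\eps_1$. Put $q=x_1x_2\cdots x_{n-2}$. Then $[p,q]$ is a
root element of the same degree as $v_n$, so $v_n\sim[p,q]$. We have
$qz=0$ by Lemma \ref{omit}. Also $pz=0$, since $pz$ is pure of ordinary
degree $(k-1)\delta+\eps_{n-1}$ and $\varphi_c(z)=0$. Hence $v_nz=0$.

\medskip
Up to renumbering, Steps 2--5 cover all the degrees of length $d$ in
the statement. The Main Lemma is proved.\ $\Box$

\subsection{Three generators}
For $n=3$ there is only one cycle. The map $\varphi$ is nonzero on
every balanced component of positive length, and it sends
$L_{k\delta}$, $k\geq 1$, onto the traceless diagonal matrices.

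\begin{prop}\label{three}
Let $n=3$ and $\ch\Phi\neq2,3$. Then $\varphi$ is injective on
$L_\alpha$ whenever $\alpha$ is not a multiple of $\delta$.
\end{prop}

\begin{proof}
This is clear for $|\alpha|\leq3$, and we use induction on $|\alpha|$.
By Lemma \ref{span} and symmetry, there are four cases, each with
$k\geq1$. Let $f_i$ span $L_{k\delta-\eps_i}$; then $f_ix_j=0$ for
$j\neq i$.

Let $\alpha=k\delta+\eps_3$. Then $L_\alpha$ is spanned by the elements
$f_ix_ix_3$. If $y$ spans $L_{(k-1)\delta+\eps_1}$, then $yx_3^2=0$,
and (\ref{sw}) gives
$$
f_3x_3^2\sim yx_2x_3^2=2yx_3x_2x_3\sim f_2x_2x_3 .
$$
Likewise $f_3x_3^2\sim f_1x_1x_3$. So $\dim L_\alpha=1$.

Let $\alpha=k\delta+\eps_1+\eps_2$. The elements $f_1x_1^2$ and
$f_1x_1x_2$ have nonzero images, so they span their components. Hence
$L_\alpha$ is spanned by $f_1x_1^2x_2$ and $f_1x_1x_2x_1$. The first is
twice the second, by (\ref{sw}).

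Let $\alpha=k\delta+2\eps_1$. The space $L_{k\delta+\eps_1}$ is spanned
by $f_2[x_2,x_1]$, and both factors commute with $x_1$. So
$L_\alpha=0$.

Let $\alpha=k\delta+2\eps_1+\eps_2$. Choose $h\in L_{k\delta}$ with
$\varphi(h)=\operatorname{diag}(1,1,-2)$. Then $hx_1=0$ by induction,
while $\varphi(hx_2)=3e_{23}\neq0$. Therefore $hx_2x_1$ spans
$L_{\alpha-\eps_1}$, and $hx_2x_1^2=0$ by (\ref{sw}). So $L_\alpha=0$.
\end{proof}

Thus $\dim L_d=3$ if $3$ does not divide $d$, and
$\dim L_{3k}\leq\dim L_{3k-1}=3$ as before. This completes the proof of
Theorem \ref{growth}a).

\section{Four generators}
In this section $n=4$, and we prove Theorem \ref{growth}b).

\subsection{The balanced quotient}
We first work in the quotient $\bar L$ of $L$ by the ideal generated by
all unbalanced components. Put
$$
E_i=\bigoplus_k\bar L_{k\delta+\eps_i},\qquad
W_{ij}=\bigoplus_k\bar L_{k\delta+\eps_i+\eps_j},\qquad
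F_i=\bigoplus_k\bar L_{k\delta-\eps_i}.
$$
The part of $\bar L$ of odd length is $M=\bigoplus_i(E_i\oplus F_i)$.
The elements $z_{ij}=[x_i,x_j]$ act on $M$ by right multiplication.
For $\{i,j,l,s\}=\{1,2,3,4\}$, inspection of degrees shows that:
\begin{itemize}
\item $[W_{ij},W_{il}]=0$, so that $z_{ij}$ and $z_{il}$ commute;
\item $Mz_{ij}^2=0$;
\item each homogeneous element of $M$ is killed by $z_{ij}$ or by
$z_{ls}$.
\end{itemize}
Define operators $A,B,C$ of degree $\delta$ on $M$ by
\begin{gather*}
uA=uz_{12}z_{34}+uz_{34}z_{12},\qquad
uB=uz_{13}z_{42}+uz_{42}z_{13},\\
uC=uz_{14}z_{23}+uz_{23}z_{14}.
\end{gather*}
By the first two properties, they commute with all the $z_{ij}$, and
hence with each other. Let $\mathcal R$ be their linear span. Let $M'$
be the smallest subspace of $M$ which contains $x_1,\dots,x_4$ and is
stable under the $z_{ij}$.

\begin{lemma}\label{abc}
On $M'$ we have $A+B+C=0$. Moreover, $M'_d=M'_{d-4}\mathcal R$ for odd
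$d\geq9$.
\end{lemma}

\begin{proof}
Write $Y_{ijl}=Y(x_ix_jx_l)$. By (\ref{cut}),
$$
x_1A=Y_{432}-Y_{342},\qquad x_1B=Y_{243}-Y_{423},\qquad
x_1C=Y_{324}-Y_{234}.
$$
The sum is zero, since $Y_{ijl}=Y_{lji}$. Renumbering changes $A+B+C$
only by a sign. So this operator kills every $x_i$, and hence $M'$.

A product of at least four operators $z_{ij}$ has two factors belonging
to the same partition of $\{1,2,3,4\}$ into pairs. Factors belonging to
different partitions commute, so two such factors can be made
adjacent. For homogeneous $u\in M$ we have $uz_{12}^2=0$, while
$uz_{12}z_{34}$ is $0$ or $uA$; the other products are similar. The
second assertion follows.
\end{proof}

Let $D_A,D_B,D_C$ be the derivations given by right multiplication by
$[z_{34},z_{12}]$, $[z_{42},z_{13}]$, $[z_{23},z_{14}]$. For
$R\in\{A,B,C\}$ they act as follows:
$$
\begin{array}{c|c|c|c}
R& D_R=R\ \text{on}& D_R=-R\ \text{on}& D_R=0\ \text{on}\\ \hline
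A&E_1,E_2,F_3,F_4&E_3,E_4,F_1,F_2&W_{13},W_{14},W_{23},W_{24}\\
B&E_1,E_3,F_2,F_4&E_2,E_4,F_1,F_3&W_{12},W_{14},W_{23},W_{34}\\
C&E_1,E_4,F_2,F_3&E_2,E_3,F_1,F_4&W_{12},W_{13},W_{24},W_{34}
\end{array}
$$

\begin{lemma}\label{linear}
Let $i,j,l$ be distinct, let $R\in\mathcal R$, and let
$u_s\in E_s\cap M'$ for $s=i,j,l$.

a) We have $[u_iR,u_j]=[u_i,u_jR]$.

b) If $w\in W_{ij}$ and $[w,u_l]\in M'$, then $[w,u_lR]=[w,u_l]R$.
\end{lemma}

\begin{proof}
We may take $(i,j,l)=(1,2,3)$. For $R=B,C$, apply $D_R$ to $[u_1,u_2]$
and to $[w,u_3]$, and use the table. The case $R=A$ follows from Lemma
\ref{abc}.
\end{proof}

\begin{prop}\label{module}
We have $M=M'$. Consequently $\dim\bar L_d=O(d)$.
\end{prop}

\begin{proof}
We use induction on the odd length $d$. The cases $d=1,3$ are clear.
The case $d=7$ follows from the case $d=5$ and (\ref{f}), where
$w_2=z_{23}$.

Let $d\equiv1\pmod4$, $d\geq 5$. In this length $E_j$ is spanned by the
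elements $fx_ix_j$ with $f\in F_i$. If $i\neq j$, then
$fx_ix_j=fz_{ij}\in M'$. If $i=j$, we may take $f=wx_l$ with $l\neq j$.
Then $wx_j^2=0$, and (\ref{sw}) gives
$fx_j^2=2wx_jx_lx_j=2(wx_j)z_{lj}\in M'$.

Let $d\equiv3\pmod4$, $d\geq11$. By Lemma \ref{abc} and symmetry, it
suffices to consider $[[u_1R,u_2],u_3]$, where $u_i\in E_i\cap M'$ are
homogeneous and $R\in\mathcal R$. For each cyclic permutation $(i,j,l)$
of $(1,2,3)$ put
$$
\tau_i=[[u_j,u_l],u_i],\qquad
\sigma_i=[[u_jR,u_l],u_i]=[[u_j,u_lR],u_i].
$$
The $\tau_i$ have length $d-4$, so they lie in $M'$. By Lemma
\ref{linear}, the Jacobi identity for $u_iR,u_j,u_l$ reads
$$
\tau_iR+\sigma_j+\sigma_l=0 .
$$
Add these three equalities. Since $\tau_1+\tau_2+\tau_3=0$, we get
$2(\sigma_1+\sigma_2+\sigma_3)=0$. Hence $\sigma_3=\tau_3R\in M'$, as
required.

By Lemma \ref{abc}, $M$ is now a finitely generated graded module over
a polynomial ring in two variables, acting as $A$ and $B$. Therefore
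$\dim M_d=O(d)$. For even lengths, use
$\dim\bar L_{d+1}\leq4\dim\bar L_d$.
\end{proof}

\subsection{Unbalanced components}

\begin{prop}\label{equal}
All unbalanced components of $L_{4,4}$ vanish, so that $L=\bar L$.
\end{prop}

\begin{proof}
Suppose not, and let $d$ be the least length of a nonzero unbalanced
component. By the Main Lemma, $d\geq9$. In lengths less than $d$ the
algebras $L$ and $\bar L$ coincide, so there we may use the notation
and results above. The $D_R$ are also derivations of $L$. By Lemma
\ref{span} and symmetry, it suffices to prove that $ux_1=0$ when $u$
has length $d-1$ and lies in $E_1$, $W_{12}$ or $F_4$. This length is
at least $9$, $10$ or $11$, respectively.

Let $u\in E_1$. By Proposition \ref{module} we may take $u=fz_{i1}$
with $f\in F_i$, $i\neq1$. Both $f$ and $z_{i1}$ commute with $x_1$, so
$ux_1=0$.

Let $u\in W_{12}$. By Lemmas \ref{span}, \ref{abc} and \ref{linear}, we
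may take $u=[u_1R,u_2]$ with $u_i\in E_i$ homogeneous and
$R\in\{B,C\}$. Then $ux_1=[u_1R,w]$, where $w=u_2x_1\in W_{12}$.
Applying $D_R$ to the equality $[u_1,w]=0$ gives $[u_1R,w]=0$.

Let $u\in F_4$. We may take $u=fR$ with $f\in F_4$ and $R\in\{A,B\}$.
The space $F_4$ is spanned by commutators of three elements, one from
each of $E_1,E_2,E_3$. By the Jacobi identity we may assume that
$f=[w,e]$ with homogeneous $w\in W_{12}$, $e\in E_3$, or with
$w\in W_{13}$, $e\in E_2$. As $w$ commutes with $x_1$ and $x_1R$, Lemma
\ref{linear} gives
$$
[fR,x_1]=[w,[eR,x_1]]=[w,[e,x_1R]]=[f,x_1R].
$$
But applying $D_R$ to $[f,x_1]=0$ gives $[fR,x_1]=-[f,x_1R]$. Hence
$ux_1=0$ in this case too.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
In $L_{4,4}$ we have $\dim L_{4k+2}\geq k+1$ for all $k\geq 0$.
\end{prop}

\begin{proof}
Let $V$ be the free module with basis $a_1,\dots,a_4,b_1,\dots,b_4$
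over the polynomial ring $\Phi[t_{13},t_{14},t_{23},t_{24}]$. Give $V$
the symmetric bilinear form with
$$
(b_1,b_2)=(b_3,b_4)=1,\qquad (a_i,a_j)=t_{ij}\quad(i\leq2<j),
$$
and all other products of basis vectors zero. Then $\Lambda^2V$ is an
orthogonal Lie algebra, with
$$
[a\wedge b,a'\wedge b']=(b,a')\,a\wedge b'-(a,a')\,b\wedge b'
-(b,b')\,a\wedge a'+(a,b')\,b\wedge a' .
$$
Put $X_i=a_i\wedge b_i$. The elements $X_1$, $X_1X_2$, $X_1X_3$,
$X_1X_4$ are multiples of $a_1\wedge b_1$, $a_1\wedge a_2$,
$b_1\wedge b_3$, $b_1\wedge b_4$, which commute pairwise. By symmetry,
$X_iX_jX_i=0$ and $[X_iX_j,X_iX_l]=0$ for all $i,j,l$. Hence also
$X_iX_jX_lX_i=0$. A commutator with a repetition is a combination of
left-normalized ones beginning with a repeated letter, so these
equalities imply all the defining relations. Thus $x_i\mapsto X_i$
defines a homomorphism.

Let $v=X_2X_1=a_1\wedge a_2$ and $a=t_{23}a_1-t_{13}a_2$. Then
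$$
vX_3=a\wedge b_3,\qquad vX_3X_4X_1=-t_{14}\,a\wedge b_1,\qquad
vX_3X_4X_1X_2=t_{14}t_{23}\,v .
$$
Similarly $vX_4X_3X_1X_2=t_{13}t_{24}\,v$. So the image of $L_{4k+2}$
contains the elements $(t_{14}t_{23})^i(t_{13}t_{24})^{k-i}v$,
$0\leq i\leq k$, which are linearly independent over $\Phi$.
\end{proof}

Propositions \ref{module}, \ref{equal} and \ref{lower} prove Theorem
\ref{growth}b). This also completes the proof of Theorem \ref{lie}.

\section{The case of groups}
If $m<n$, all left-normalized commutators of length $m+1$ in the
generators of $G_{m,n}$ are trivial, so this group is nilpotent. If
$m\geq n$, then $G_{m,n}$ maps onto $G_{n,n}$ by killing the extra
generators. It remains to treat $G_{n,n}$.

\begin{lemma}\label{sl}
The assignment $y_i\mapsto1+e_{i,i+1}$, with indices modulo $n$,
defines a homomorphism $G_{n,n}\to SL_n(\mathbb Z)$.
\end{lemma}

\begin{proof}
Each defining relator omits some generator. After conjugation by a
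cyclic permutation matrix, we may assume that it omits $y_n$. For
$s<t$ and $i<n$, the commutator of $1\pm e_{st}$ and $1+e_{i,i+1}$ is
$1\pm e_{s,t+1}$ if $i=t$, is $1\pm e_{s-1,t}$ if $i=s-1$, and is
trivial otherwise. By induction on the length, a left-normalized
commutator in $y_1,\dots,y_{n-1}$ either has trivial image, or has
image $1\pm e_{st}$ and entries $y_s,\dots,y_{t-1}$, each occurring
once. Hence the relators have trivial image.
\end{proof}

The image of this homomorphism contains $1+e_{1n}$ and $1+e_{n1}$. By
Sanov's theorem \cite{S}, the matrices $1+2e_{1n}$ and $1+2e_{n1}$
freely generate a free group. Their preimages generate a free subgroup
of $G_{n,n}$, and Theorem \ref{group} is proved.

\medskip
\noindent{\bf Remark.} The graded Lie ring of the lower central series
of $G_{n,n}$, tensored with $\mathbb Q$, is a quotient of $L_{n,n}$
over $\mathbb Q$. By Theorem \ref{growth}, it has polynomial growth. So
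$G_{n,n}$ has free subgroups although its rational graded Lie algebra
has no free subalgebra.

\end{document}
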